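# Colour-Singlet Dominance in Back-to-Back Mueller-Navelet Dijet Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearly back-to-back Mueller-Navelet jets are currently described by a Sudakov factor multiplying a single BFKL ladder. We show that this is not the leading term when both resummations are needed. The ladder falls as a power of the momentum imbalance, while Coulomb gluons build up a colour-singlet amplitude which does not. Starting from transverse momentum factorization and Reggeon power counting, we solve the full-colour evolution at large rapidity separation $Y$, including non-global logarithms and Coulomb phases. The result holds to all orders in $\alpha_sY$ and in all partonic channels, with relative error $O(\ln Y/Y)$. The back-to-back peak survives at large $Y$. Its shape is independent of $Y$, and its weight is the Mueller-Tang cross section, although no rapidity gap is required.

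## I. Introduction

The production of two jets with a large rapidity separation,

$$p+p\to \mathrm{jet}_1(y_1,k_{1})+\mathrm{jet}_2(y_2,k_{2})+X,\qquad Y=y_1-y_2\gg1,\tag{1}$$

was proposed by Mueller and Navelet [1] as a probe of BFKL dynamics [2]. Let $\vec P=(\vec k_1-\vec k_2)/2$ and $\vec q=\vec k_1+\vec k_2$, and let $\vec b$ be conjugate to $\vec q$. For $q\ll P$ there are two large logarithms, which we write as

$$y=\frac{\alpha_s(P)N}{\pi}\,Y,\qquad L=\ln\frac{P^2}{\mu_b^2},\qquad \mu_b=\frac{2e^{-\gamma_E}}{b},$$

where $N$ is the number of colours.

Mueller, Szymanowski, Wallon, Xiao and Yuan [3] found the Sudakov logarithms $\alpha_sL^2$ at one loop. They proposed a joint resummation in which a Sudakov factor multiplies the forward BFKL Green function. The formula was extended to Higgs plus jet production [4]. Later work combined Sudakov effects with next-to-leading BFKL evolution [5] and treated threshold logarithms in the jet vertex [6]. These treatments all exchange one ladder. Separately, the colour-matrix resummation of dijet correlations [7, 8] has reached NNLL accuracy for recoil-free jet axes [9], but it does not sum the powers of $\alpha_sY$.

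We show that for incoming partons $a,a'$ the single-ladder factor must be replaced as follows:

$$e^{-yL}\ \longrightarrow\ e^{-yL}+r_{aa'}(y),\qquad r_{aa'}(y)=\frac{4\alpha_s^2}{\pi^2}\,\frac{C_aC_{a'}}{N^2-1}\,F(y)^2 .\tag{2}$$

Here $F$ is the non-forward BFKL amplitude of Mueller and Tang [10], summed over conformal spins [11]. The new term is of order $\alpha_s^2$, but it does not decrease with $L$. When $y\sim1$ and $\alpha_sL^2\sim1$, it exceeds the ladder by more than any power of $1/\alpha_s$. The complete statement is Eq. (20).

The mechanism is known for a different observable. Oderda and Sterman [12] showed that a veto on interjet energy selects a nearly singlet exchange. The closest work to ours is that of Forshaw, Kyrieleis and Seymour [13]. For quark scattering with a gap, they found a plateau proportional to $\pi^2/Y^2$ and recognized it as the small-$y$ limit of the BFKL amplitude. They omitted non-global logarithms, and beyond $O(\alpha_s^5)$ they combined the two resummations by phenomenological matching schemes. Here we treat the inclusive process (1). We derive the plateau for all channels and to all orders in $y$, including full-colour non-global logarithms, and we bound the error.

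Section II fixes the normalization and extracts the ladder term. Section III solves the colour evolution, and Sec. IV gives its physical picture. Section V identifies the plateau and derives the consequences in momentum space. We conclude in Sec. VI. The Appendix contains the jet radius integral and two checks.

## II. Leading order cross section and the single ladder

We write

$$\frac{d\sigma}{dy_1dy_2\,d^2P\,d^2q}=\sum_{a,a'}\hat\sigma_{aa'}\int\frac{d^2b}{(2\pi)^2}e^{-i\vec q\cdot\vec b}\,W_{aa'}(b),\qquad \hat\sigma_{aa'}=\frac{4\alpha_s^2c^2}{P^4},\qquad c^2=\frac{C_aC_{a'}}{N^2-1}.\tag{3}$$

At leading order $W_{aa'}=x_1f_a(x_1)\,x_2f_{a'}(x_2)$. The jets are anti-$k_t$ jets of fixed radius $R\le1$, with four-momentum recombination.

A single ladder replaces $\delta^{(2)}(\vec q)$ by

$$f=\frac{1}{2\pi^2k_1k_2}\sum_n\int d\nu\,e^{in\varphi}\Big(\frac{k_1^2}{k_2^2}\Big)^{i\nu}e^{y\chi(n,\nu)},\qquad \chi=2\psi(1)-2\,\mathrm{Re}\,\psi\Big(\frac{1+|n|}{2}+i\nu\Big),\tag{4}$$

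where $\varphi=\varphi_1-\varphi_2-\pi$. For $q\ll P$, the pair $(\ln k_1/k_2,\varphi)$ gives the two components of $\vec q/P$. The singular part of $f$ comes from large $(2\nu,n)$, and there Eq. (4) becomes a Fourier integral with $b^2P^2=4\nu^2+n^2$. Since $\psi(\frac12+z)=\ln z+O(z^{-2})$, we have $\chi\to-L$. The ladder therefore contributes

$$e^{-yL}\tag{5}$$

to $W$, with unit coefficient to all orders in $y$. At leading power, the formula of Ref. [3] is Eq. (5) times a Sudakov factor.

To include the running coupling we use

$$\tau=\int_{\mu_b^2}^{P^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s(\mu)}{2\pi},\tag{6}$$

so that $yL$ becomes $2NY\tau$. We work at leading power in $1/(bP)$ and $e^{-Y}$, in the limit

$$Y\to\infty,\qquad y\le y_{\max},\qquad \tau\le\tau_{\max}.\tag{7}$$

Constants in the error terms may depend on $y_{\max}$, $\tau_{\max}$ and $R$. Note that $\alpha_s=O(1/Y)$.

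## III. Colour evolution and the singlet plateau

We use two physical inputs. Both are standard, but neither is a theorem of QCD.

**(i) Factorization at small $q$.** The hard amplitudes, with any number of partons inside the jets, are evolved from $P$ to $\mu_b$. They are then contracted with a soft matrix element $\mathcal S$ and multiplied by parton densities at $\mu_b$. This is the framework of Refs. [7–9], with the full-colour evolution of Refs. [14, 15].

**(ii) Reggeon counting** [16]. Consider the exchanges between the forward and backward partons, beyond the Reggeized Born exchange. Each further Reggeon costs $\alpha_s$ times a bounded function of $y$, and a single Reggeon carries octet colour.

### A. The evolution equation at large rapidity separation

Consider a gluon of transverse momentum $k$ with $\mu_b\ll k\ll P$. If it lies inside a jet, it does not change $\vec q$. If it lies outside, its real emission is removed by the phase $e^{i\vec b\cdot\vec k}$ and only the virtual correction remains.

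Label directions by $z=e^{-\eta+i\phi}$ and take all colour charges outgoing. The emission probability is

$$2\,d\tau\,d\Omega\;D^\dagger D,\qquad D^c=\sum_l T_l^c\,j_l,\qquad j_l=\frac{z}{z-z_l},\qquad d\Omega=\frac{d\eta\,d\phi}{2\pi}.\tag{8}$$

The real and imaginary parts of $j_l$ are the two polarizations, and $j_a=1$, $j_{a'}=0$. As usual, we omit real and virtual gluons in the jets that lie within a small fixed angle $\delta$ of an existing parton.

Let $\mathsf F$ contain $a$ and the partons of jet 1, and let $\mathsf B$ contain $a'$ and those of jet 2. Their total charges obey $T_{\mathsf F}=-T_{\mathsf B}$, and the $t$-channel Casimir is $T_t^2=T_{\mathsf F}^2=T_{\mathsf B}^2$. Up to $O(e^{-Y/2})$, the current in the forward and backward halves of the rapidity range is

$$D_{\mathsf F}=\sum_{l\in\mathsf F}T_l\,j_l,\qquad D_{\mathsf B}=\sum_{l\in\mathsf B}T_l\,(j_l-1).\tag{9}$$

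Each acts on the colour indices of one side only. Emission into the jets therefore conserves the $t$-channel representation.

We integrate Eq. (8) outside the jets, up to the kinematic limit $\eta=y_1+\ln(P/k)$ and its mirror image. The loss rate per unit $\tau$ is

$$2(Y-2R)\,T_t^2+K_{\mathsf F}+K_{\mathsf B}+\sum_{i=a,a'}\Big[C_i\Big(\ln\frac{P^2}{k^2}-2R\Big)-\gamma_i\Big].\tag{10}$$

The hard collinear terms are $\gamma_q=\frac32C_F$ and $\gamma_g=(11N-2n_f)/6$. The operator $K_{\mathsf F}$ is

$$K_{\mathsf F}=2\int_{\rm out}d\Omega\,\Big[D_{\mathsf F}^\dagger D_{\mathsf F}-\theta(y_1-R-\eta)\,T_t^2-\theta(\eta-y_1-R)\,C_a\Big],\tag{11}$$

and $K_{\mathsf B}$ is its mirror image.

These operators are non-negative. For $\eta<y_1-R$ we can expand

$$D_{\mathsf F}=T_{\mathsf F}+\sum_{n\ge1}z^{-n}\sum_{l\in \mathsf F}T_lz_l^n .$$

The azimuthal average of $D_{\mathsf F}^\dagger D_{\mathsf F}$ is then $T_t^2$ plus a sum of squares. For $\eta>y_1+R$, the expansion in powers of $z$ gives $C_a$ plus a sum of squares. Between these regions nothing is subtracted.

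The last sum in Eq. (10) is a number, and we factor it out until Sec. V. Let $A(\tau)$ be the amplitude, with the record of all emissions retained, normalized so that $\|A\|^2$ is the cross section in Born units.

Let $V(\tau,s)$ be the evolution generated by real and virtual emission inside the jets, together with the damping $(K_{\mathsf F}+K_{\mathsf B})/2$. Emission inside the jets conserves probability, and $K_{\mathsf F,\mathsf B}\ge0$. Hence

$$\|V\|\le1,\qquad V(\tau,s)V(s,s')=V(\tau,s'),\qquad [V,T_t^2]=0.\tag{12}$$

On four-parton states the no-emission generator of $V$ has norm at most $\kappa=O(\ln1/\delta)$. We take $\kappa\ge1$.

It remains to include Coulomb exchange. By colour conservation, its one-loop contribution to $dA/d\tau$ is $-iHA$ with $H=2\pi\,T_a\cdot T_{a'}$, up to an overall phase. With $Y'=Y-2R$, the amplitude obeys

$$A(\tau)=e^{-Y'T_t^2\tau}V(\tau,0)A(0)-i\int_0^\tau ds\,e^{-Y'T_t^2(\tau-s)}V(\tau,s)H(s)A(s).\tag{13}$$

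Let $\Pi$ project on the $t$-channel singlet, and put $\bar\Pi=1-\Pi$ and $\lambda=NY'$. All other representations that occur have $T_t^2\ge N$. Let $|8\rangle$ be the normalized Born state and $|1\rangle$ the normalized four-parton singlet. We need the following bounds, with $h$ independent of $Y$:

$$\begin{gathered}\|H\|\le h,\qquad \|\Pi H\Pi\|\le h/\lambda,\qquad \|H(s)-H(0)\|\le hs\ \text{ on four-parton states},\\ A(0)=|8\rangle+B,\qquad \|B\|\le h/\lambda ,\end{gathered}\tag{14}$$

where $B$ is a four-parton state.

For the one-loop evolution of the tree amplitude these bounds hold exactly. In that case $B=0$, and $H$ acts only on the two incoming partons. Also $\Pi H\Pi=0$, because $T_a$ turns a forward singlet into an octet.

For $y\sim1$, all terms of order $\alpha_sy^n$ must be kept. The two-loop cusp correction to $YT_t^2$ is non-negative and vanishes on singlets, so we include it in $V$. The remaining terms come from one additional Reggeon. They dress $H$, and they give a hard correction $B=O(\alpha_s)$. A singlet-to-singlet transition needs two Reggeons, so $\Pi H\Pi=O(\alpha_s)$. Thus Eq. (14) is the precise form in which we use input (ii).

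On the Born state the dressing is known to all orders [17]. It is an entire function of $y$ multiplying $2T_a\cdot T_{a'}+\frac12T_t^2$, in agreement with Eq. (14). We will not need its explicit form.

### B. The derivation of the plateau

Define

$$E(\tau)=V(\tau,0)|1\rangle,\qquad G(\tau)=\|E(\tau)\|^2,\qquad h_{18}=\langle1|H(0)|8\rangle,\qquad m_\infty=\langle1|B\rangle-\frac{ih_{18}}{\lambda}.$$

**Proposition.** *Assume Eqs. (12)–(14). For large $\lambda$, uniformly in $0\le\tau\le\tau_{\max}$,*

$$\|A(\tau)\|^2=G(\tau)\Big[e^{-2\lambda\tau}+|m_\infty|^2\Big]+O\Big(\frac{\kappa\ln\lambda}{\lambda}\big(e^{-2\lambda\tau}+\lambda^{-2}\big)\Big).\tag{15}$$

*The first term comes from $\bar\Pi A$ and the second from $\Pi A$.*

The proof is an elimination of strongly damped states, of the kind used for quantum Zeno subspaces [18]. We must track the singlet at order $1/\lambda$, in the presence of arbitrarily many emissions.

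*Step 1: norm bounds.* Put $u=\|\bar\Pi A\|$, $v=\|\Pi A\|$ and $v_*=\max_{\tau\le\tau_{\max}}v$. The maximum is finite because $H$ is bounded. Projecting Eq. (13) gives

$$u(\tau)\le\Big(1+\frac h\lambda\Big)e^{-\lambda\tau}+h\int_0^\tau ds\,e^{-\lambda(\tau-s)}(u+v),\qquad v(\tau)\le\frac h\lambda+h\int_0^\tau u\,ds+\frac{h\tau_{\max}}{\lambda}v_* .$$

For $\lambda>h$, Gronwall's inequality turns the first bound into

$$u\le 2e^{-(\lambda-h)\tau}+\frac{hv_*}{\lambda-h}.$$

Inserting this in the second gives $v_*\le O(1/\lambda)+O(1/\lambda)\,v_*$, so $v_*=O(1/\lambda)$. We substitute both bounds back into Eq. (13) and find

$$\bar\Pi A(\tau)=e^{-\lambda\tau}V(\tau,0)|8\rangle+\rho(\tau),\qquad \|\rho\|=O\Big((\tau+\lambda^{-1})e^{-(\lambda-h)\tau}+\lambda^{-2}\Big).\tag{16}$$

In particular, $\int_0^{\tau_{\max}}\|\rho\|\,d\tau=O(\lambda^{-2})$.

*Step 2: the singlet.* Insert Eq. (16) in the singlet projection of Eq. (13). The terms containing $\rho$ or $\Pi H\Pi$ are $O(\lambda^{-2})$, so

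$$\Pi A(\tau)=m(\tau)E(\tau)-i\int_0^\tau ds\,e^{-\lambda s}\Delta(s)+O(\lambda^{-2}),\qquad m(\tau)=m_\infty+\frac{ih_{18}}{\lambda}e^{-\lambda\tau},\tag{17}$$

where

$$\Delta(s)=V(\tau,s)\Big[\Pi H(s)V(s,0)-V(s,0)\Pi H(0)\Big]|8\rangle .$$

Let $\Theta_s$ project on records with no emission before $s$. It commutes with $V(\tau,s)$, $H$ and $\Pi$. For a normalized four-parton state $\psi$,

$$\|\Theta_sV(s,0)\psi-\psi\|\le\kappa s,\qquad \|(1-\Theta_s)V(s,0)\psi\|^2\le1-e^{-2\kappa s}\le2\kappa s .$$

It follows that $\|\Theta_s\Delta\|=O(\kappa s)$, while $\|(1-\Theta_s)\Delta\|$ and $\|(1-\Theta_s)E\|$ are $O(\sqrt{\kappa s})$. The two sectors are orthogonal, and $\|\Delta\|\le2h$. Therefore

$$\|\Delta(s)\|=O(\sqrt{\kappa s}),\qquad |\langle E|\Delta(s)\rangle|=O(\kappa s).$$

The integral in Eq. (17) thus has squared norm $O(\kappa\lambda^{-3})$, and its overlap with $E$ is $O(\kappa\lambda^{-2})$. Since $m=O(1/\lambda)$,

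$$v^2=|m(\tau)|^2G(\tau)+O(\kappa\lambda^{-3}).$$

Replacing $m(\tau)$ by $m_\infty$ costs $O(\lambda^{-2}e^{-\lambda\tau})$. This is within the error in Eq. (15), because

$$\lambda^{-2}e^{-\lambda\tau}\le\frac{1}{2\lambda}\big(e^{-2\lambda\tau}+\lambda^{-2}\big).\tag{18}$$

*Step 3: the non-singlet part.* Put $\tau_1=2\ln\lambda/\lambda$. For $\tau\ge\tau_1$, both $u^2$ and $e^{-2\lambda\tau}$ are $O(\lambda^{-4})$, which is negligible.

For $\tau\le\tau_1$, both $\|V(\tau,0)|8\rangle\|^2$ and $G(\tau)$ equal $1-O(\kappa\tau_1)$. Moreover $\|\rho\|=O(\tau_1e^{-\lambda\tau}+\lambda^{-2})$. Squaring Eq. (16) and using Eq. (18) gives $u^2=G\,e^{-2\lambda\tau}$ within the stated error. Adding $u^2$ and $v^2$ proves Eq. (15). ∎

The same division at $\tau_1$ shows that $\lambda$ may be replaced by $NY$.

The function $G$ factorizes at finite $N$ and $R$. The state $|1\rangle$ is a product of a forward singlet and a backward singlet, and by Eq. (9) the operator $V$ acts separately on each factor. Hence $G=G_aG_{a'}$.

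On the Born singlet, $K_{\mathsf F}=C_a[d(R)+2R]$, with $d(R)$ given in the Appendix. We write

$$G_a(\tau)=e^{-\tau C_a[d(R)+2R]}\,U_a(\tau),\qquad U_a=1+O(\tau^2).\tag{19}$$

Here $U_a$ contains the non-global logarithms [19] of a colourless pair made of one incoming parton and one jet. For quarks this is the configuration of lepton-jet correlations [20]. The factor $U_a$ contains no Coulomb phases and does not depend on $Y$.

### C. Comments on other contributions

The plateau is only of order $\lambda^{-2}$, so we must check that no omitted term competes with it.

*The matrix element at $\mu_b$.* By input (ii), $\mathcal S$ is bounded, with $\Pi\mathcal S\Pi=\Pi+O(\alpha_s)$ and $\Pi\mathcal S\bar\Pi=O(\alpha_s)$. The off-diagonal part contributes $O(\alpha_suv)$, which is at most $O(\alpha_s)(u^2+v^2)$. By Step 3, the only non-singlet element needed is $\langle8|\mathcal S|8\rangle$. Equation (5) shows that it equals $1+O(\alpha_s)$ to all orders in $y$.

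*Hard radiation inside the jets.* It adds states of relative weight $\alpha_s$, whose singlet part is again suppressed by one Reggeon. Step 1 uses only norms, so it applies to these states. They contribute $O(\alpha_s)(e^{-2\lambda\tau}+\lambda^{-2})$.

*Super-leading logarithms.* These arise from real gluons collinear to a beam and harder than the soft scale [21]. Here such gluons lie outside the jets and are removed by the Fourier phase.

*Factorization breaking.* The known violations of transverse momentum factorization [22] involve additional Glauber exchanges at scales at or below $1/b$. In perturbation theory they are higher-order corrections to the low-scale matrix element. They multiply the evolved amplitude and do not undo the suppression of its octet part.

## IV. Heuristic picture

The following argument is not part of the proof, but it explains the size of the result.

An exchanged octet radiates over the whole interval $Y$. Requiring a small imbalance forbids this radiation, so the octet amplitude decays in an evolution time $1/(NY)$. During that time a Coulomb gluon converts it into a singlet at the rate $2\pi c$. The singlet amplitude therefore reaches $2\pi c/(NY)$.

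A singlet does not radiate between the jets, so it suffers no further suppression that grows with $Y$. When $y\sim1$, the conversion takes place at transverse momenta of order $P$. The two exchanged gluons are then both hard and form the BFKL pomeron. Everything softer is radiation from two separate colourless systems, one at each end of the event.

## V. Factorization results and matching to the Mueller-Tang amplitude

We now determine $m_\infty$. Keep only the leading Regge logarithms and freeze the coupling. Then $m(\tau)$ in Eq. (17) is the infrared-renormalized $2\to2$ singlet amplitude at the scale $\mu$, in Born units:

$$m=m_\infty+\frac{ih_{18}}{NY}\Big(\frac{\mu^2}{P^2}\Big)^{y/2}.$$

This is the two-Reggeon amplitude with infrared cutoff $\mu$. The cutoff acts only where one Reggeon is soft, and that contribution vanishes as a power when $\mu\to0$. Hence $m_\infty$ is the infrared-finite BFKL amplitude for singlet exchange between two partons.

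That amplitude is known [10, 11, 23]. For quarks and $N=3$, Eqs. (1) and (14) of Ref. [11] give

$$\frac{d\sigma_{\rm MT}}{dt}=\frac{64\,\alpha_s^4F(y)^2}{81\pi P^4},\qquad F(y)=\sum_{n=-\infty}^{\infty}\int_{-\infty}^\infty d\nu\,\frac{(\nu^2+n^2)\,e^{y\chi(2n,\nu)}}{[\nu^2+(n-\frac12)^2][\nu^2+(n+\frac12)^2]} .$$

In any channel the amplitude is proportional to $\langle1|(T_a\cdot T_{a'})^2|1\rangle=c^2$, which equals $2/9$ for quarks. Thus $d\sigma_{\rm MT}/dt=16\alpha_s^4c^4F^2/(\pi P^4)$. Dividing by the Born value $\pi\hat\sigma_{aa'}$ gives $|m_\infty|^2=r_{aa'}(y)$, as defined in Eq. (2).

The function $yF(y)$ is continuous and positive, and it tends to $\pi$ at $y=0$ (see the Appendix). So $r_{aa'}$ is bounded below by a multiple of $Y^{-2}$. Also $G\ge e^{-2\kappa\tau_{\max}}$. At fixed $\delta$, the error in Eq. (15) is therefore a relative error.

Restoring the numerical factor from Eq. (10), we obtain our main result:

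$$\boxed{\,W_{aa'}(b)=\Phi_a(x_1,b)\,\Phi_{a'}(x_2,b)\,\Big[e^{-2NY\tau}+r_{aa'}(y)\Big]\Big[1+O\Big(\frac{\ln Y}{Y}\Big)\Big]\,}\tag{20}$$

in the domain (7), where

$$\begin{gathered}\Phi_a=xf_a(x,\mu_b)\,e^{-S_a}\,U_a(\tau),\\ S_a=\int_{\mu_b^2}^{P^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s(\mu)}{2\pi}\Big[C_a\Big(1+\frac{\alpha_s(\mu)}{2\pi}\mathcal K\Big)\ln\frac{P^2}{\mu^2}+C_a\,d(R)-\gamma_a\Big].\end{gathered}\tag{21}$$

We have included the usual two-loop cusp coefficient $\mathcal K=N(\frac{67}{18}-\frac{\pi^2}{6})-\frac59n_f$. For small $R$, the one-loop coefficients in $S_a$ agree with Ref. [3]. The first term of Eq. (20) is the single-ladder result, and the second is new. We draw three consequences.

**Range of the single-ladder formula.** The ratio of Eq. (20) to its first term is $1+r_{aa'}e^{2NY\tau}$. The two terms are equal at

$$L_*\simeq\frac1y\ln\frac1{r_{aa'}},\qquad\text{where}\qquad \alpha_sL_*^2=O\Big(\frac{\ln^2Y}{\alpha_sY^2}\Big).\tag{22}$$

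For $\alpha_sY^2\gg\ln^2Y$, and in particular at fixed $y>0$, the Sudakov exponent is small wherever the ladder dominates. The single-ladder formula thus has no domain of validity in which both $\alpha_sY$ and $\alpha_sL^2$ are of order one.

**Weight of the peak.** Define the weighted cross section

$$\Sigma(Q)=\int d^2q\,e^{-q^2/Q^2}\frac{d\sigma}{dy_1dy_2\,d^2P\,d^2q}=\sum_{a,a'}\hat\sigma_{aa'}\int d^2b\,\frac{Q^2}{4\pi}e^{-b^2Q^2/4}\,W_{aa'}(b).$$

The kernel is positive, so relative errors in $W$ carry over to $\Sigma$. Let $\alpha_s\to0$ with $y>0$ and $\ell=\alpha_s\ln^2(P^2/Q^2)>0$ fixed.

The region $b<(PQ)^{-1/2}$ contributes $O(Q/P)$ in Born units. Outside it, $e^{-yL}$ and the power corrections are exponentially small in $\alpha_s^{-1/2}$. The integral is dominated by $L=\ln(P^2/Q^2)+O(1)$, where $\tau=O(\sqrt{\alpha_s})$. We find

$$\Sigma(Q)=\sum_{a,a'}x_1f_a(x_1,P)\,x_2f_{a'}(x_2,P)\,\frac1\pi\frac{d\sigma^{aa'}_{\rm MT}}{dt}\,\exp\Big[-\frac{(C_a+C_{a'})\,\ell}{4\pi}\Big]\Big[1+O(\sqrt{\alpha_s})\Big].\tag{23}$$

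This is of order $\alpha_s^4$. In the same limit, the single-ladder formula vanishes faster than any power of $\alpha_s$. Since $\tau\to0$ here, only four-parton states contribute to the leading term of Eq. (23).

**Height of the peak.** At $q=0$ the $b$ integral can be evaluated by the saddle-point method of Parisi and Petronzio [24]. As there, we take the non-perturbative tail to be Sudakov suppressed. Put

$$\alpha_s(P)=\frac1{\beta\ln(P^2/\Lambda^2)},\qquad \beta=\frac{11N-2n_f}{12\pi},\qquad \xi=\frac{L}{\ln(P^2/\Lambda^2)},\qquad w=\frac{C_a+C_{a'}}{2\pi\beta}.$$

Up to logarithms, the ladder integrand in $L$ is $P^{-2}(P^2/\Lambda^2)^{g(\xi)}$, where

$$g(\xi)=(1+w)\,\xi+(w+y)\ln(1-\xi).$$

For $y<1$ the maximum is at $\xi=(1-y)/(1+w)$, where $\tau$ is bounded. Its value is

$$\zeta(y)=1-y-(w+y)\ln\frac{w+1}{w+y}.\tag{24}$$

This exponent decreases to zero at $y=1$, and for $y\ge1$ the maximum is $g(0)=0$. In the single-ladder formula the peak therefore disappears at $y=1$.

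The plateau has the same integrand with $y$ set to zero. The true exponent is thus $\zeta(0)=1-w\ln(1+1/w)>0$ for every $y$.

## VI. Discussion and Conclusion

Given the two inputs of Sec. III, the joint Sudakov and BFKL resummation of back-to-back Mueller-Navelet jets is Eq. (20). The single ladder dominates only down to the scale in Eq. (22). Below it, the cross section measures the non-forward pomeron at $t=-P^2$, with no veto on the hadrons between the jets.

The peak has three signatures:

- Its shape in each channel is independent of $Y$ at fixed $x_1$ and $x_2$.
- Its weight scales as $F(y)^2$, which grows as $y^{-3}e^{8y\ln2}$ at large $y$.
- Gluons are weighted relative to quarks by $(C_A/C_F)^2$, rather than $C_A/C_F$.

At fixed $\alpha_sN$ the plateau is of order $1/N^2$, so the planar and back-to-back limits do not commute. It is absent in Higgs plus jet production, where the only coloured parton on the Higgs side is the incoming gluon and $T_t^2=N$. The formula of Ref. [4] is therefore unaffected.

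For $N=3$ and small $y$, the plateau equals $8\pi^2/(81Y^2)$, $2\pi^2/(9Y^2)$ and $\pi^2/(2Y^2)$ in the $qq$, $qg$ and $gg$ channels. At $Y=8$ these are about $1.5\%$, $3.4\%$ and $7.7\%$ of the Born rate. The numbers are only indicative, since our result is asymptotic and the $1/Y$ corrections need not be small at the LHC. A quantitative prediction should combine Eq. (20) with the finite-$Y$ colour evolution [7, 8] and with the next-to-leading corrections to singlet exchange [25].

## Appendix: Four-parton calculations

**Jet radius dependence.** On the forward singlet, $D_{\mathsf F}=T_a(1-j_1)$. Measure $\eta$ and $\phi$ from the jet axis. Then

$$D_{\mathsf F}^\dagger D_{\mathsf F}=\frac{C_a\,e^{\eta}}{2(\cosh\eta-\cos\phi)}.$$

We subtract $C_a\theta(\eta)$ and symmetrize in $\eta$. The subtracted term is integrated separately, using $\int_{\rm in}d\Omega=R^2/2$. The loss rate is $C_a[\ln(P^2/k^2)+d(R)]$, with

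$$d(R)=\int_{\eta^2+\phi^2>R^2}d\Omega\,\frac{\cos\phi}{\cosh\eta-\cos\phi}-\frac{R^2}{2}=\ln\frac1{R^2}+O(R^2).$$

Comparison with Eq. (10) gives the value of $K_{\mathsf F}$ used in Eq. (19).

**The limit of small $y$.** From the summand of $F$ subtract $e^{-2\gamma_Ey}(\nu^2+n^2)^{-1-y}$ for $n\ne0$. The subtracted terms sum to

$$2\zeta_{\rm R}(1+2y)\,\frac{\sqrt\pi\,\Gamma(\frac12+y)}{\Gamma(1+y)}\,e^{-2\gamma_Ey}=\frac\pi y-2\pi\ln2+O(y),$$

where $\zeta_{\rm R}$ is the Riemann zeta function. The remainder converges at $y=0$, where it equals

$$\pi+\frac\pi4\sum_{n\ge1}\frac1{n(n^2-\frac14)}=2\pi\ln2 .$$

Hence $F=\pi/y+O(y)$, and

$$r_{aa'}=\frac{4\pi^2c^2}{N^2Y^2}\,\big[1+O(y^2)\big].$$

The one-loop evolution gives this value independently. There $B=0$ and $|8\rangle=c^{-1}T_a\cdot T_{a'}|1\rangle$, so $h_{18}=2\pi c$ and $|m_\infty|^2=(2\pi c/NY)^2$. For quarks it agrees with Eq. (2.34) of Ref. [13]. The absence of a constant term in $F$ also agrees with the vanishing finite part of the one-loop two-Reggeon amplitude in the $\overline{\rm MS}$ scheme [17].

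**Why the plateau is not seen at one loop.** Consider quark scattering with $V=1$ and the one-loop $H$. The colour space is two-dimensional, and

$$\frac{d\|A\|^2}{d\tau}=-2\lambda\big(\|A\|^2-v^2\big),\qquad v=2\pi c\,\tau+O(\tau^2).$$

Integrating gives

$$\|A\|^2=e^{-2\lambda\tau}\Big[1+\frac{8\pi^2}{3}c^2\lambda\tau^3+O(\tau^4)\Big].$$

The first deviation from the ladder is of relative order $\pi^2\alpha_s^3YL^3$. It lies beyond both the one-loop calculation of Ref. [3] and next-to-leading BFKL accuracy.
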